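# Existence and stability of two-wavelength localised patterns near a quartic minimum of the marginal stability curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a marginal stability curve has a nearly quartic minimum, rolls of one wavelength can sit in a background of rolls of another. Bentley and Rucklidge found such states numerically in an eighth-order Swift–Hohenberg model. We prove that two-wavelength states exist and are nonlinearly stable in the full model, on open sets of parameters that accumulate at the codimension-three point. The two wavenumbers come from a common tangent construction, the corresponding rolls are joined by steady fronts, and on long periodic domains the widths of the patches obey a lever rule. For two minima of equal height, the result holds at every scaled distance above onset outside a discrete set, which answers a question of Raitt and Riecke. It also holds for some strictly convex marginal stability curves, up to an asymptotically sharp threshold.

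*Keywords:* pattern formation, quartic minimum, localised patterns, fronts, wavenumber selection.

*2020 Mathematics Subject Classification:* 35B36, 35B35, 37J46, 37J51.

## 1. Introduction

Steady one-dimensional patterns usually have the same wavelength everywhere, because variations in wavelength are removed by phase diffusion or by the creation and loss of rolls. There are exceptions: convection in a narrow slot can settle into domains of wide and narrow rolls (Hegseth *et al.*, 1992). A natural organising centre for this behaviour is the point at which the marginal stability curve has a quartic minimum.

Patterns localised in a featureless background are well understood in terms of fronts between an equilibrium and a periodic orbit of the spatial dynamics (see Knobloch, 2015, for a review, and van den Berg *et al.*, 2025, for computer-assisted proofs). When the background is itself a pattern, the fronts must join two periodic orbits, and much less is known.

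Two-wavelength states were described using truncated phase equations by Brand & Deissler (1989) and Riecke (1990). They were computed in a fourth-order Ginzburg–Landau equation by Raitt & Riecke (1995) and Gelens & Knobloch (2010). Raitt and Riecke noted that the phase description allows such states even with a single minimum. With two minima, they left open whether the states persist all the way down to onset.

Bentley & Rucklidge (2021) introduced a Swift–Hohenberg model for the unfolding of the quartic minimum, derived its amplitude equation, and found localised patterns by timestepping and continuation. Knobloch *et al.* (2019) computed related states in another model. More recently, Bridges *et al.* (2026) used a phase modulation expansion to obtain fronts near a degenerate point of the action of a family of periodic orbits, and continued them numerically. To our knowledge, there is no earlier existence proof for these states, either in the quartic model or in its amplitude equation.

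In this paper we give such a proof, using three tools. The first is an exact rewriting of the Lyapunov functional as a non-negative integral that vanishes only on two rolls. This is a strict subsolution in the sense of weak KAM theory (compare Bernard, 2007), although we construct it directly. The second is minimisation, in the spirit of Rabinowitz (1994) for fronts and Carr *et al.* (1984) for two-phase states, with the number of rolls in place of a conserved mass.

The number of rolls is not actually conserved, so we must show that a front costs less energy than a phase slip. This is delicate near onset, and it needs the third tool. The energies of even and odd walls have a hidden convexity that makes them analytic in the parameter, so information can be carried down from large parameter values. The convexity device is related to those of Burer & Monteiro (2003) and Ignat *et al.* (2020).

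We state the result in §2 and construct the rolls in §3. The Lyapunov functional is rewritten in §4, and fronts and localised solutions are obtained in §5. We discuss the result in §6. The even and odd walls are treated in Appendix A.

## 2. The model equation

In this section we scale the model and state the theorem.

### 2.1 Scaling

With $D=1+\partial_x^2$, the model of Bentley & Rucklidge (2021) is
$$u_t=\mu(1+\mu_pD)u-D^4u+f_1u_{xx}-f_2u_{xxxx}+n_2u^2+n_3u^3. \tag{2.1}$$
We fix the coefficient $\mu_p\ne-1$ of the Proctor term. We take the supercritical case $n_A=3n_3+\frac{326}{81}n_2^2<0$, and scale $u$ so that $n_A=-4$. For $\epsilon>0$, we make the invertible change of parameters
$$\mu-f_1-f_2=\epsilon^4\rho,\qquad f_1+2f_2+\mu\mu_p=\epsilon^3\beta,\qquad f_2=\epsilon^2\nu. \tag{2.2}$$
Then (2.1) is exactly the $L^2$ gradient flow of
$$\mathcal F[u]=\int\Big(\tfrac12(D^2u)^2+\tfrac12\epsilon^2\nu(Du)^2-\tfrac12\epsilon^3\beta\,uDu-\tfrac12\epsilon^4\rho u^2-\tfrac13n_2u^3-\tfrac14n_3u^4\Big)dx. \tag{2.3}$$

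Let $p(q)=q^4+\nu q^2+\beta q$. In §3 we show that, when $\rho>p(q)$ and $\epsilon$ is small, there are even rolls
$$u=\epsilon^2R\cos kx+O(\epsilon^3),\qquad k=1+\tfrac12\epsilon q,\qquad R^2=\rho-p(q). \tag{2.4}$$
Their energy per unit length is $\frac14\epsilon^8F_\epsilon(q)$, where $F_\epsilon$ is smooth in $\epsilon$, $q$ and the parameters, and
$$F_0(q)=-\tfrac12\big(\rho-p(q)\big)^2 .$$
The condition $F_0''>0$ is the Eckhaus stability criterion.

### 2.2 Statement of the result

**Theorem.** *There are a set $\Lambda\subset(0,18)$ with no accumulation point except possibly $0$, a number $\delta_0>0$, and a smooth function $\nu_c(\beta)=\frac12\beta^2+O(\beta^6)$, with the following property. Take a point $(\rho,\beta,\nu)$ of either of the types*

- **(I)** $\beta=0$, $\nu=-2$, $\rho=\lambda-1$, *with $\lambda>0$ and $\lambda\notin\Lambda$;*
- **(II)** $\rho=1$, $|\beta|+|\nu|<\delta_0$ *and* $\nu<\nu_c(\beta)$.

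*Then there are a neighbourhood of this point in $\mathbb R^3$ and $\epsilon_0>0$ such that (a)–(c) hold throughout the neighbourhood for $0<\epsilon<\epsilon_0$.*

**(a) Wavenumbers.** *The graph of $F_\epsilon$ has a common tangent at two points $q_-<q_+$, with $F_\epsilon''(q_\pm)>0$. Write $u_\pm$ for the corresponding rolls and $k_\pm$ for their wavenumbers.*

**(b) Fronts.** *Equation (2.1) has a steady solution on $\mathbb R$ that converges exponentially, with three derivatives, to a translate of $u_\pm$ as $x\to\pm\infty$.*

**(c) Localised patterns.** *For a length $L$ and an integer $N$, define $L_\pm$ by the lever rule*
$$L_-+L_+=L,\qquad k_-L_-+k_+L_+=2\pi N. \tag{2.5}$$
*There is a constant $C_*$ such that, given $r>0$, for all sufficiently large $L$ and every $N$ with $L_\pm\ge C_*\sqrt L$, equation (2.1) has an $L$-periodic steady solution with the following properties.*

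- *One period consists of two intervals $I_\pm$, with $\big||I_\pm|-L_\pm\big|\le r\sqrt L$, separated by two walls whose widths are bounded independently of $L$ and $N$.*
- *On $I_\pm$, the vector $(u,u_x,u_{xx},u_{xxx})$ stays within $r$ of the orbit of $u_\pm$.*
- *The solution is a local minimiser of $\mathcal F$ and is Lyapunov stable in $H^4(\mathbb R/L\mathbb Z)$.*

*Different values of $N$ give different solutions.*

*Conversely, if $\rho=1$, $|\beta|+|\nu|<\delta_0$ and $\nu>\nu_c(\beta)$, then for small $\epsilon$ no steady front joins two rolls (2.4) with different values of $q\in[-\frac14,\frac14]$.*

In case (I), $p$ has equal minima at $q=\pm1$, and $\lambda=0$ is the onset of instability. Case (II) includes points with $f_2>0$. For these, when $\mu_p=0$, the marginal stability curve is a strictly convex function of $k^2$.

## 3. Weakly nonlinear analysis

In this section we introduce amplitude variables without making any truncation, and use them to construct the rolls.

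### 3.1 Exact amplitude variables

Put $X=\epsilon x/2$ and $\omega=2/\epsilon$. Primes denote $d/dX$, except on functions of $q$. Define
$$A=\epsilon^{-2}(u-iu_x),\qquad B=-i\epsilon^{-3}D(u-iu_x),\qquad v=-2\epsilon^{-4}D^2u .$$
Write $A=A_1+iA_2$, $B=B_1+iB_2$ and $z=(A,B)\in\mathbb C^2$, with a dot for the real inner product. The vector $z$ is an invertible linear function of $(u,u_x,u_{xx},u_{xxx})$, and
$$A'=i\omega A+2iB_2,\qquad B'=i\omega B+v. \tag{3.1}$$
A *path* is a solution of (3.1) with real $v\in L^2_{\rm loc}$, or equivalently a function $u\in H^4_{\rm loc}$. Paths can be concatenated wherever their values of $z$ agree.

The integrand of (2.3), multiplied by $4\epsilon^{-8}$, is
$$\tfrac12v^2+G-\tfrac13n_2\omega^2A_1^3,\qquad G=2\nu B_2^2+2\beta A_1B_2-2\rho A_1^2-n_3A_1^4 .$$
To remove the large cubic term, let $\mathcal M$ denote differentiation along (3.1) with $v=0$. On cubic forms its eigenvalues are $\pm i\omega$ and $\pm3i\omega$, so there is a cubic form $\Psi$ with $\mathcal M\Psi=-\frac13n_2\omega^2A_1^3$. Setting $Q=\partial_{B_1}\Psi$, the integrand becomes $\ell+\Psi(z)'$, where
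$$\ell=\tfrac12v^2-vQ+G .$$

Differentiating the equation for $\Psi$ with respect to the four coordinates gives
$$(\mathcal M^2+\omega^2)Q=2\omega\,\partial_{A_2}\Psi,\qquad(\mathcal M^2+\omega^2)\partial_{A_2}\Psi=-n_2\omega^3A_1^2 .$$
Hence $(1+\omega^{-2}\mathcal M^2)^2Q=-2n_2A_1^2$. The operator $\omega^{-1}\mathcal M=iz\cdot\nabla+\epsilon B_2\partial_{A_2}$ has eigenvalues $0,\pm2i$ on quadratic forms. So $Q$ is smooth in $\epsilon$ down to $\epsilon=0$, where it equals $-n_2(|A|^2+\frac19\operatorname{Re}A^2)$.

With momenta $P=(P_A,P_B)$, the steady equation is the Hamiltonian system with
$$\mathcal H=\omega\,P\cdot iz+\mathcal K_\epsilon,\qquad\mathcal K_\epsilon=2B_2\operatorname{Im}P_A+\tfrac12(\operatorname{Re}P_B+Q)^2-G .$$
Along any path, and for any $P$, completing the square gives
$$\ell-P\cdot z'+\mathcal H(z,P)=\tfrac12(v-Q-\operatorname{Re}P_B)^2. \tag{3.2}$$

The average of $\mathcal K_0$ over the rotations $(z,P)\mapsto e^{i\phi}(z,P)$ is
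$$\bar{\mathcal K}=P_A\cdot B+\tfrac14|P_B|^2-\nu|B|^2-\beta\operatorname{Im}(\bar AB)+\rho|A|^2-\tfrac12|A|^4,$$
since the quartic coefficient is $\frac38n_3+\frac{163}{324}n_2^2=\frac18n_A$. This is the Hamiltonian for steady solutions of the amplitude equation of Bentley & Rucklidge (2021), which in our scaling is
$$A_T=\rho A+i\beta A'+\nu A''-A''''-|A|^2A. \tag{3.3}$$
We refer to (3.3) as the case $\epsilon=0$. Its paths are $z=(A,A')$ with $A\in H^2_{\rm loc}$. Its Lagrangian and the analogue of (3.2) are
$$\bar\ell=|A''|^2+\nu|A'|^2+\beta\operatorname{Im}(\bar AA')-\rho|A|^2+\tfrac12|A|^4,\qquad\bar\ell-P\cdot z'+\bar{\mathcal K}=|A''-\tfrac12P_B|^2. \tag{3.4}$$

### 3.2 Rolls

Let $Z=(z,P)$, and let $\mathcal V_\epsilon$ be the Hamiltonian vector field of $\mathcal K_\epsilon$. We seek $Z=e^{i\phi}(Z_0+\epsilon Z_1(\phi))$, where $\phi=(\omega+q)X=kx$ and $Z_1$ is $2\pi$-periodic with zero mean. Hamilton's equations become
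$$(2+\epsilon q)\partial_\phi Z_1+iq(Z_0+\epsilon Z_1)=e^{-i\phi}\mathcal V_\epsilon(Z).$$
The system is reversible under $\mathcal R(A,B,P_A,P_B)=(\bar A,-\bar B,-\bar P_A,\bar P_B)$, and we impose $Z(-\phi)=\mathcal RZ(\phi)$.

At $\epsilon=0$, the mean of the equation says that $Re^{iqX}$ solves (3.3), where $R$ is the first component of $Z_0$. Three of its four real components give the rest of $Z_0$ linearly in terms of $R$. The fourth is $R(R^2-\rho+p(q))=0$, whose positive root is simple. The remaining equation determines $Z_1$, because $\partial_\phi$ is invertible on functions with zero mean. The implicit function theorem now gives the rolls (2.4), smooth in $\phi$, $q$, $\epsilon$ and the parameters.

On a roll, let $F_\epsilon$ be the mean of $\ell$, let $h$ be the value of $\mathcal H$, and let $J=\frac1{2\pi}\oint P\cdot dz$ be the action. At $\epsilon=0$ this mean is the function $F_0$ of §2. By (3.2), $F_\epsilon$ is the mean of $(\omega+q)P\cdot z_\phi-\mathcal H$, and the roll is a critical point of that mean. Therefore
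$$J=F_\epsilon',\qquad h=(\omega+q)F_\epsilon'-F_\epsilon,\qquad\frac{dh}{dq}=(\omega+q)F_\epsilon''. \tag{3.5}$$
These are the usual averaged Lagrangian relations, also used by Bridges *et al.* (2026). They show that $F_\epsilon$ has a common tangent at two points exactly when the two rolls share both $h$ and $J$.

## 4. Lyapunov functional and the first integral

In this section we identify two properties of the amplitude equation and show that the model inherits them. We verify the properties in §§5.4 and 5.5. The letters $c$ and $C$ denote positive constants.

### 4.1 Admissible parameters

Suppose that $J_0q-h_0$ is a common tangent of $F_0$ at $q_-<q_+$, with $\rho>p(q_\pm)$ and $F_0''(q_\pm)>0$. The two plane waves trace out circles
$$\Gamma^0_\pm=\{R_\pm e^{i\phi}(1,iq_\pm)\},\qquad\Gamma^0=\Gamma^0_-\cup\Gamma^0_+ .$$
Let $\Omega\subset\mathbb C^2$ be compact and rotation invariant, with $\Gamma^0$ in its interior. Suppose that one of the coordinates, $\zeta=A$ or $\zeta=B$, does not vanish on $\Omega$. Given a smooth rotation-invariant function $S$ near $\Omega$, put
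$$\eta=\nabla S+J_0\nabla\arg\zeta,\qquad W_0(z)=h_0-\bar{\mathcal K}(z,\eta(z)).$$
By (3.4), along paths in $\Omega$,
$$\mathcal E:=\bar\ell-S'-J_0(\arg\zeta)'+h_0=|A''-\tfrac12\eta_B|^2+W_0. \tag{4.1}$$

We call $E=\int\mathcal E\,dX$ the *cost* of the path. A *connection* is a path in $\Omega$, on a compact interval, with both ends on $\Gamma^0$. Let $\sigma_0^\pm$ be the infimum of the cost over connections from $\Gamma^0_\mp$ to $\Gamma^0_\pm$. Let $\sigma_0^\partial$ be the infimum over connections that meet $\partial\Omega$.

We call $(\rho,\beta,\nu)$ *admissible* if these choices can be made so that
$$W_0\ge c\operatorname{dist}(z,\Gamma^0)^2\ \text{ on }\Omega,\qquad\text{and}\qquad\sigma_0^\pm<\sigma_0^\partial. \tag{4.2}$$

Along either plane wave, $\mathcal E=F_0(q_\pm)-J_0q_\pm+h_0=0$. So at an admissible point $W_0=0$, $\nabla W_0=0$ and $A''=\frac12\eta_B$ on these waves. Since the derivative of $\eta$ is a symmetric matrix, $(z,\eta(z))$ then solves Hamilton's equations for $\bar{\mathcal K}$. Those equations determine $P$ from $A(X)$, so $P=\eta(z)$ on the plane waves.

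### 4.2 An exact identity for the model

For the rest of §4, we let $\epsilon\to0$ while $(\rho,\beta,\nu)$ tends to an admissible point.

The common tangent equations have Jacobian $\pm(q_+-q_-)F_0''(q_-)F_0''(q_+)\ne0$. The tangent therefore persists, which gives part (a) of the theorem. Let $\Gamma_\pm$ be the curves traced by $z$ on the two rolls, let $\Gamma=\Gamma_-\cup\Gamma_+$, and put $d(z)=\operatorname{dist}(z,\Gamma)$. By (3.5), the rolls share values $J_\epsilon$ and $h_\epsilon$, with $J_\epsilon\to J_0$ and $h_\epsilon-\omega J_\epsilon\to h_0$.

**Lemma 1.** *There are smooth functions $S_\epsilon$, $v_\epsilon$ and $W$ near $\Omega$ such that, along every path in $\Omega$,*
$$\mathcal E:=\ell-S_\epsilon'-J_\epsilon(\arg\zeta)'+h_\epsilon=\tfrac12\big(v-v_\epsilon(z)\big)^2+W(z). \tag{4.3}$$
*Here $\mathcal E=0$ on the two rolls, and $cd^2\le W\le Cd^2$ with uniform constants. Moreover, $W\to W_0$ and $v_\epsilon\to Q|_{\epsilon=0}+\operatorname{Re}\eta_B$ in $C^2$.*

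*Proof.* The function $\bar{\mathcal K}(z,\eta)-\mathcal K_0(z,\eta)$ has zero average over rotations, so it equals $iz\cdot\nabla S_1$ for some smooth $S_1$. Make the canonical change of momentum
$$P=\nabla S+J_\epsilon\nabla\arg\zeta+\omega^{-1}\nabla S_1+\xi .$$
Then
$$\mathcal H-h_\epsilon=\omega\,\xi\cdot iz+\mathcal N(z,\xi),$$
where $\mathcal N$ converges with all derivatives and $\mathcal N(z,0)\to-W_0$.

Consider one of the rolls, $(z(\phi),\xi(\phi))$. All estimates below hold with any fixed number of derivatives. By §4.1, $\xi$, $\mathcal N$ and $\nabla_z\mathcal N$ are $o(1)$ on the roll. Hamilton's equations and $\mathcal H=h_\epsilon$ then give
$$\omega(z_\phi-iz)=O(1),\qquad\omega(\xi_\phi-i\xi)=o(1),\qquad\omega\,\xi\cdot iz=o(1). \tag{4.4}$$
In particular, $\omega\,\xi\cdot z_\phi=o(1)$.

On a fixed neighbourhood of the limiting circle, use the coordinates $y=z(\phi)+e^{i\phi}n$, where $n$ is orthogonal to $i(1,iq_\pm)$. Define
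$$S_2(y)=\int_0^\phi\xi\cdot z_\phi\,d\phi+\xi(\phi)\cdot e^{i\phi}n .$$
This is single-valued, because the roll has action $J_\epsilon$ and $\zeta$ winds once around it. We have $S_2=o(1)$, and $\nabla S_2=\xi$ at $n=0$. Since $\partial_\phi y=iy+(z_\phi-iz)$, (4.4) gives
$$\omega\,iy\cdot\nabla S_2=\omega\,\xi\cdot z_\phi+\omega(\xi_\phi-i\xi)\cdot e^{i\phi}n-\omega(z_\phi-iz)\cdot\nabla S_2=o(1).$$
These properties survive multiplication by a fixed rotation-invariant cutoff that equals $1$ near the circle. We do this for both rolls and call the sum $S_2$.

Now put $S_\epsilon=S+\omega^{-1}S_1+S_2$ and $\eta_\epsilon=\nabla S_\epsilon+J_\epsilon\nabla\arg\zeta$. Taking $P=\eta_\epsilon$ in (3.2) gives (4.3), with $v_\epsilon=Q+\operatorname{Re}\eta_{\epsilon,B}$ and
$$W=h_\epsilon-\mathcal H(z,\eta_\epsilon)=-\omega\,iz\cdot\nabla S_2-\mathcal N(z,\nabla S_2)\to W_0 .$$
On the rolls $P=\eta_\epsilon(z)$, so $W=0$ and $v=v_\epsilon(z)$. Hamilton's equations also give $\nabla W=P'-(\eta_\epsilon(z))'=0$ there.

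By (4.2) and $C^2$ convergence, the Hessian of $W$ in $n$ is uniformly positive in a fixed tube around $\Gamma$. Outside the tube, $W$ itself is uniformly positive. This proves the bounds. ∎

We define cost, connections, $\sigma^\pm$ and $\sigma^\partial$ for the model as in §4.1, using (4.3) and $\Gamma$.

### 4.3 The barrier against phase slips

In the rotating frame $\hat z=e^{-i\omega X}z$, (3.1) reads
$$\hat A'=\hat B-e^{-2i\omega X}\bar{\hat B},\qquad\hat B'=e^{-i\omega X}v. \tag{4.5}$$
Suppose that $\hat z(0)$ is bounded and that $v$ is bounded in $L^2$ on a compact interval containing $0$. Then $\hat z$ is bounded in $H^1$, so a subsequence converges uniformly. By the Riemann–Lebesgue lemma, the limit is a path $(A,A')$ of the amplitude equation, and $A''$ is the weak limit of $e^{-i\omega X}v$.

**Lemma 2.** *There are uniform constants $d_0$ and $C$ with the following property, also for $\epsilon=0$. Let $\gamma$ be a roll on $\Gamma$, and let $|y-\gamma(0)|=s\le d_0$. Then $y$ can be joined to $\gamma(1)$, and $\gamma(-1)$ to $y$, by paths on unit intervals that stay within $Cs$ of $\gamma$ and cost at most $Cs^2$.*

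*Proof.* In (4.5), take $v=2\operatorname{Re}\big(e^{i\omega X}(c_0+c_1X)\big)$ with $c_0,c_1\in\mathbb C$. The real-linear map from $(\hat z(0),c_0,c_1)$ to the solution on $[0,1]$ converges to the corresponding map for $A''=c_0+c_1X$. For the limiting map, $(c_0,c_1)\mapsto(A(1),A'(1))$ is invertible.

We can therefore steer $y-\gamma(0)$ to zero with $c_0,c_1=O(s)$, and add the result to $\gamma$. The cost is $O(s^2)$ by Lemma 1. The other direction is the same. ∎

We take $d_0$ small enough that the $Cd_0$-neighbourhoods of $\Gamma_\pm$ are disjoint and interior to $\Omega$.

**Lemma 3.** *We have $\liminf\sigma^\partial\ge\sigma_0^\partial$ and $\limsup\sigma^\pm\le\sigma_0^\pm$. Hence $\sigma^\pm<\sigma^\partial$ for small $\epsilon$ and parameters near an admissible point.*

*Proof.* Take connections of bounded cost that meet $\partial\Omega$ at $X=0$, and extend them to $\mathbb R$ by rolls. Put $w=v-v_\epsilon(z)$. Along a subsequence, $e^{-i\omega X}w$ converges weakly in $L^2$ to some $b$, and $\hat z\to(A,A')$ locally uniformly.

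Since $Q$ is quadratic and $\eta$ commutes with rotations, $e^{-i\omega X}v_\epsilon(z)$ converges weakly to $\frac12\eta_B(A,A')$ on compact intervals. So $A''=\frac12\eta_B+b$. With $\tilde w=2\operatorname{Re}(e^{i\omega X}b)$,
$$\int\tfrac12w^2\ge\int\big(w\tilde w-\tfrac12\tilde w^2\big)\to\int|b|^2 .$$
Together with Fatou's lemma for $W$, this shows that the cost of the limit is at most the lower limit of the costs. The limit meets $\partial\Omega$ and comes arbitrarily close to $\Gamma^0$ in both directions. By Lemma 2, its cost is at least $\sigma_0^\partial$.

For the second inequality, take a nearly optimal connection for $\sigma_0^\pm$. By (4.2) it lies in the interior of $\Omega$. Put $b=A''-\frac12\eta_B$, and solve (3.1) with $v=v_\epsilon(z)+\tilde w$ from the same initial point at $X=0$.

Any limit of $\hat z$ solves the same initial value problem as the given connection. So the new path stays in $\Omega$, and $\hat z$ converges uniformly to that connection. The cost converges too, since $\int\frac12\tilde w^2\to\int|b|^2$. Lemma 2 attaches the ends to $\Gamma$ at cost $o(1)$. ∎

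## 5. Localised solutions

In §§5.1–5.3 we fix $\epsilon$ and parameters for which Lemmas 1–3 apply, and we allow constants to depend on them. In §§5.4 and 5.5 we show that points of types (I) and (II) are admissible.

We need two estimates. Write $z'=Y(z)+(0,w)$, where $w=v-v_\epsilon(z)$. The smooth vector field $Y$ is tangent to $\Gamma$, and $\nabla W=0$ on $\Gamma$, so $\nabla W\cdot Y=O(d^2)$. Hence
$$|W(z)'|\le C(d^2+d|w|)\le C\mathcal E. \tag{5.1}$$
In particular, a path of finite cost on a half-line tends to $\Gamma_-$ or $\Gamma_+$.

Next, add a smooth real function to $\arg\zeta$ to obtain a phase $\Phi:\Omega\to\mathbb R/2\pi\mathbb Z$ that equals $\phi$ on both rolls. With $\kappa_\pm=\omega k_\pm$,
$$|\Phi(z)'-\kappa_\pm|\le C(d+|w|)\le C\sqrt{\mathcal E}. \tag{5.2}$$
This holds with the corresponding sign within $d_0$ of $\Gamma_\pm$, and with either sign elsewhere. Both estimates also hold for $\epsilon=0$, with $\kappa_\pm=q_\pm$.

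### 5.1 Fronts

Take connections $z_n$ from $\Gamma_-$ to $\Gamma_+$ with cost tending to $\sigma^+$, and extend them by rolls. Translate them so that $X=0$ is the last point at distance $d_0$ from $\Gamma_-$. A subsequence converges locally uniformly, with $v_n$ converging weakly on compact intervals, to a path $z$ of cost at most $\sigma^+$. For $X\ge0$ this path stays away from $\Gamma_-$, so it tends to $\Gamma_+$ as $X\to\infty$.

Suppose that it also tends to $\Gamma_+$ as $X\to-\infty$. For large negative $X_1$, Lemma 2 shows that $z_n$ costs at least $\sigma^+-Cd(z(X_1))^2-o(1)$ on $(-\infty,X_1]$. It also costs a fixed positive amount on $[-1,1]$, since $W(z(0))>0$. This contradicts the choice of $z_n$, so $z$ runs from $\Gamma_-$ to $\Gamma_+$.

By Lemma 2, every path in $\Omega$ with these limits costs at least $\sigma^+$, and at least $\sigma^\partial$ if it meets $\partial\Omega$. Thus $z$ is a minimiser, and by Lemma 3 it avoids $\partial\Omega$. Compactly supported variations do not change the integrals of the total derivatives in (4.3). So $z$ gives a steady solution of (2.1).

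Let $E(X)$ be its cost on $[X,\infty)$. For large $X$, replacing the tail by the path of Lemma 2 gives
$$E(X)\le Cd(z(X))^2\le-CE'(X). \tag{5.3}$$
So $E$ decays exponentially, and by (5.1) so does $d$. By (5.2), $\Phi(z)-\kappa_+X$ converges exponentially to a constant. The same argument applies at $-\infty$, and part (b) follows.

### 5.2 Patches on a periodic domain

Here we measure lengths in $X$, so that $\kappa_\pm$ replace $k_\pm$ in (2.5). Consider the $L$-periodic paths in $\Omega$ along which $\zeta$ winds $N$ times. For these, (4.3) gives
$$\int_0^L\ell\,dX=E+2\pi NJ_\epsilon-h_\epsilon L .$$
So minimising $\mathcal F$ in this class is the same as minimising $E$. Assume $L_\pm\ge C_*\sqrt L$, with $C_*\ge1$ to be chosen. Below, $o(1)$ refers to $L\to\infty$, uniformly in $N$.

*Upper bound.* Take nearly optimal connections in the two directions, and join them along the rolls into a closed path of length $L_0$ and winding number $N_0$. Into this path we insert two loops:

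- near $\Gamma_+$, a loop of length $L_+$ and winding number $N_+=\lfloor\kappa_+L_+/2\pi\rfloor$;
- near $\Gamma_-$, a loop of length $L_--L_0$ and winding number $N-N_0-N_+$.

By (2.5), the phase that each loop must gain differs by a bounded amount from that gained by the roll. We share this difference equally among the unit intervals of the loop and apply Lemma 2 on each, at total cost $O(1/L_\pm)$.

The class is therefore non-empty. It is weakly closed in $H^4$, and $E$ controls the $H^4$ norm on it, so it contains a minimiser. This minimiser satisfies
$$E\le\sigma^++\sigma^-+o(1). \tag{5.4}$$

*Both rolls appear.* Let $U_\pm$ be the set on which the minimiser is within $d_0$ of $\Gamma_\pm$. By (5.4), the rest of the period has bounded measure. Integrating (5.2) and using the Cauchy–Schwarz inequality gives
$$|U_-|+|U_+|=L+O(1),\qquad\kappa_-|U_-|+\kappa_+|U_+|=2\pi N+O(\sqrt L),$$
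with constants independent of $C_*$. So $|U_\pm|=L_\pm+O(\sqrt L)$, and we choose $C_*$ to ensure that $|U_\pm|\ge\sqrt L$. Each of $U_\pm$ then contains a point at which $d^2\le C/\sqrt L$.

*The constraint is inactive.* Cut the period at these two points. By Lemma 2, the two arcs cost at least $\sigma^+-o(1)$ and $\sigma^--o(1)$. By (5.4), they therefore cost at most $\sigma^++o(1)$ and $\sigma^-+o(1)$.

Since $\sigma^\pm<\sigma^\partial$, neither arc meets $\partial\Omega$ when $L$ is large. Small $H^4$ perturbations keep $z$ in $\Omega$ and preserve the winding number. So the minimiser is an unconstrained local minimiser of $\mathcal F$, and hence a steady solution. The winding number distinguishes the solutions for different $N$.

*There are only two walls.* Fix a small $s>0$. On each arc, define the wall to run from the last point at distance $s$ from the roll being left to the next point at distance $s$ from the other roll. On a wall $d\ge s$, so its length is at most $C/s^2$. By Lemma 2, the walls cost at least $\sigma^\pm-Cs^2$.

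The two remaining intervals $I_\pm$ therefore cost at most $Cs^2+o(1)$ in total. For large $L$, (5.1) and (5.2) give
$$\operatorname{dist}(z,\Gamma_\pm)\le Cs\ \text{ on }I_\pm,\qquad\big||I_\pm|-L_\pm\big|\le Cs\sqrt L+C/s^2 .$$
Taking $s$ to be a small multiple of $r$ gives the structure stated in part (c).

### 5.3 Nonlinear stability

Let $u_*$ be one of these local minimisers, and put $\mathcal F_*=\mathcal F[u_*]$. We use the Łojasiewicz–Simon inequality (Simon, 1983; Chill, 2003). If $\mathcal F$ is real analytic on a Hilbert space $H$, and its Hessian at a critical point $u_*$ is Fredholm from $H$ to $H^*$, then for some $\theta\in(0,\frac12]$,
$$|\mathcal F[u]-\mathcal F_*|^{1-\theta}\le C\|\delta\mathcal F/\delta u\|_{H^*}\qquad\text{near }u_* .$$
The hypotheses hold with $H=H^4(\mathbb R/L\mathbb Z)$, since $\mathcal F$ is polynomial and its Hessian is elliptic.

While a solution of (2.1) stays in a small ball around $u_*$ with $\mathcal F>\mathcal F_*$, the inequality gives $-\frac d{dt}(\mathcal F-\mathcal F_*)^\theta\ge c\|u_t\|_{L^2}$. If $\mathcal F=\mathcal F_*$ in the ball, the solution is steady. Hence
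$$\|u(t)-u(0)\|_{L^2}\le C\big(\mathcal F[u(0)]-\mathcal F_*\big)^\theta .$$
In the same ball, Gårding's inequality gives
$$\|u-u_*\|_{H^4}^2\le C\big(\mathcal F[u]-\mathcal F_*+\|u-u_*\|_{L^2}^2\big).$$
Since $\mathcal F$ decreases in time, a solution that starts close enough to $u_*$ remains as close as we wish. This completes part (c) near every admissible point.

### 5.4 Two minima of equal height

In case (I), $F_0=-\frac12\big(\lambda-(q^2-1)^2\big)^2$. We take $q_\pm=\pm1$, $J_0=0$ and $h_0=\frac12\lambda^2$, and note that $F_0''(\pm1)=8\lambda$. Then
$$\bar\ell+h_0+2(A\cdot B)'=|A''+A|^2+V,\qquad V=\tfrac12(|A|^2-\lambda)^2 .$$

The function $V$ vanishes on more than $\Gamma^0$, so a correction is needed. Let $\varphi_t$ be the flow of $A'=B$, $B'=-A$. With $\alpha_\pm=\frac12(A\mp iB)$, the average of $V$ along this flow is
$$\langle V\rangle=\tfrac12\big(|\alpha_+|^2+|\alpha_-|^2-\lambda\big)^2+|\alpha_+|^2|\alpha_-|^2 .$$
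On any ball this is at least $c\operatorname{dist}(z,\Gamma^0)^2$. The rotation-invariant function
$$S_*(z)=\frac1{2\pi}\int_0^{2\pi}t\,V(\varphi_tz)\,dt$$
has derivative $V-\langle V\rangle$ along the flow, and it vanishes with its gradient on $\Gamma^0$. With $S=-2A\cdot B+\delta S_*$, completing the square in (4.1) gives
$$W_0=(1-\delta)V+\delta\langle V\rangle-\tfrac14\delta^2|\nabla_BS_*|^2. \tag{5.5}$$
On any given ball, the first condition in (4.2) therefore holds for small $\delta>0$. The cost of a connection is $\int(|A''+A|^2+V)\,dX$, whatever the value of $\delta$.

For the second condition, put $A=\sqrt\lambda\,a$ and define, for $j=0,1$,
$$I_\lambda[a]=\int_0^\infty\Big(|a''+a|^2+\tfrac12\lambda(|a|^2-1)^2\Big)dX,\qquad m_j(\lambda)=\inf\{I_\lambda[a]:a^{(j)}(0)=0\}. \tag{5.6}$$
In Appendix A we show that both infima are attained, and that
$$\Lambda=\{\lambda>0:m_0(\lambda)=m_1(\lambda)\}$$
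lies in $(0,18)$ and has no positive accumulation point.

Let $\lambda\notin\Lambda$. Choose $\zeta=A$ if $m_0>m_1$, and $\zeta=B$ otherwise. A path on $\mathbb R$ along which $\zeta$ has a zero costs at least $2\lambda\max_jm_j$, as we see by splitting it at the zero.

Now reflect the minimiser for the smaller $m_j$, as an odd function if $j=0$ and as an even function if $j=1$. This gives a path between the two circles of cost $2\lambda\min_jm_j$, and its complex conjugate runs the other way. By the previous paragraph, $\zeta$ has no zero on either path.

Let $\Omega_n=\{|z|\le n,\ |\zeta|\ge1/n\}$. For large $n$ both paths lie in its interior, so $\sigma_0^\pm\le2\lambda\min_jm_j$ by Lemma 2.

Paths on $\mathbb R$ of bounded cost are uniformly bounded in $H^2$ on unit intervals. For large $n$, they can therefore meet $\partial\Omega_n$ only where $|\zeta|=1/n$. Placing such a point at $X=0$ and passing to a weak limit gives a path with $\zeta(0)=0$. Hence $\liminf_n\sigma_0^\partial\ge2\lambda\max_jm_j$. So (4.2) holds with $\Omega=\Omega_n$ for large $n$, and points of type (I) are admissible.

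### 5.5 Unequal minima and convex curves

In case (II), $\rho=1$ and
$$F_0=-\tfrac12+\beta q+(\nu-\tfrac12\beta^2)q^2-\beta\nu q^3+(1-\tfrac12\nu^2)q^4-\beta q^5-\nu q^6-\tfrac12q^8 .$$
For small $(\beta,\nu)$ we have $F_0''''\ge12$ on $|q|\le\frac14$. So $F_0''$ has a unique minimum there, and the minimum value is a smooth function $2\nu-\beta^2+O(\beta^2\nu^2)$. It vanishes on a curve $\nu=\nu_c(\beta)=\frac12\beta^2+O(\beta^6)$.

If $\nu>\nu_c(\beta)$, then $F_\epsilon''>0$ on $|q|\le\frac14$ for small $\epsilon$. By (3.5), different rolls in this band have different values of $\mathcal H$. Since $\mathcal H$ is constant along a steady front, the converse statement in the theorem follows.

If $\nu<\nu_c(\beta)$, the convex envelope of $F_0$ on $[-\frac14,\frac14]$ has an affine piece $J_0q-h_0$ between two contact points $q_-<q_+$, and $F_0''<0$ somewhere between them. As $(\beta,\nu)\to0$, $F_0$ tends to a strictly convex function whose second derivative vanishes only at $0$. Hence $q_\pm\to0$. The contact points are thus interior, and the affine piece is a common tangent. The remainder formula for Hermite interpolation gives
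$$g(q):=F_0-J_0q+h_0\ge\tfrac12(q-q_-)^2(q-q_+)^2\qquad(|q|\le\tfrac14).$$
In particular, $F_0''(q_\pm)>0$.

Write $A=Re^{i\vartheta}$ and $q=\vartheta'$, so that $(R,R',q)$ are rotation-invariant functions of $z$. Take $\zeta=A$ and
$$\Omega=\{|R-1|\le\tfrac14,\ |R'|\le\tfrac14,\ |q|\le\tfrac14\}.$$
Put $\Delta=R^2-1+p(q)$ and $y=Rq'+4qR'$. Expanding $|A''|^2$ gives
$$\bar\ell+2(RR'q^2)'=R''^2+y^2+(\nu-10q^2)R'^2+\tfrac12\Delta^2+F_0(q).$$
With $S=-2RR'q^2-R'\Delta$, equation (4.1) becomes
$$\mathcal E=\big(R''+\tfrac12\Delta\big)^2+\Big(y+\frac{p'R'}{2R}\Big)^2+W_0,$$
where
$$W_0=\tfrac14\Delta^2+\Big(2R+\nu-10q^2-\frac{4qp'}R-\frac{p'^2}{4R^2}\Big)R'^2+g(q).$$
At $\beta=\nu=0$, the bracket is at least $\frac32-\frac58-\frac1{12}-\frac1{576}>\frac34$ on $\Omega$. So the first condition in (4.2) holds for small $(\beta,\nu)$.

As $(\beta,\nu)\to0$, both circles tend to $(R,R',q)=(1,0,0)$. Interpolating $R$ and $q$ between them over a unit interval shows that $\sigma_0^\pm\to0$.

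On a fixed neighbourhood of $\partial\Omega$, on the other hand, $W_0\ge c$ uniformly. There $|z'|\le C(1+\sqrt{\mathcal E})\le C\mathcal E$, so crossing this neighbourhood costs at least a fixed amount. Hence $\sigma_0^\partial$ stays bounded away from zero, and points of type (II) are admissible when $\delta_0$ is small. Together with Appendix A, this proves the theorem. ∎

## 6. Discussion and conclusions

We have shown that the quartic model has stable localised patterns with two wavelengths, with the quadratic nonlinearity and the Proctor term included. A domain of length $L$ supports at least $(k_+-k_-)L/2\pi-O(\sqrt L)$ of them. They range from patches that fill a vanishing fraction of the domain to states in which the two patterns occupy comparable lengths.

In case (I), the arguments of §§5.1–5.3 apply equally to the amplitude equation (3.3), with $H^2$ in place of $H^4$. Raitt & Riecke (1995) followed stable domain structures down to $\lambda\approx0.29$ in our notation, and asked whether they reach the minimum of the neutral curve. On sufficiently long domains they exist arbitrarily close to it, and indeed for every $\lambda>0$ outside $\Lambda$.

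The selection rule is that the two rolls share the first integral and the action. In case (I) it gives $k_\pm^2=1\pm\sqrt{-f_2/2}$ to leading order. For $f_2=-0.07$, the wavenumbers are $0.9016$ and $1.0895$. The simulation reported by Bentley & Rucklidge (2021) settled at $0.9015$ and $1.0895$, while the pair they obtained as a starting guess by equating $\mathcal H$ and $\mathcal F$ was $0.8839$ and $1.0778$. This comparison is only indicative, since we have not estimated $\epsilon_0$ or located $\Lambda$.

In case (II), the threshold in the original parameters is, to leading order and with $\mu_p=0$,
$$f_2<\frac{(f_1+2f_2)^2}{2(\mu-f_1-f_2)} .$$
In this regime, coexistence is decided by a gap in the Eckhaus stable band, whatever the number of minima. The curve $\nu=\nu_c(\beta)$ consists of degenerate points of the kind studied by Bridges *et al.* (2026).

Several questions remain. We do not know whether $\Lambda$ is empty. Our localised patterns live on periodic domains, as do the computed ones, and we have not constructed orbits homoclinic to a roll on the whole line. Nor have we shown that the branches join up into snakes, or excluded pinned fronts whose wavenumbers differ from the common tangent values.

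## Appendix A. Even and odd walls

In this appendix we prove the properties of (5.6) used in §5.4. We fix $j\in\{0,1\}$ and identify $\mathbb C$ with $\mathbb R^2$.

### A.1 Existence and uniqueness

We first allow $a$ to take values in $\mathbb R^4$. A bound on $I_\lambda$ gives a uniform $H^2$ bound on unit intervals, so a minimiser exists by the direct method. Each of its components solves the same linear problem,
$$\mathcal L\psi:=(1+\partial_X^2)^2\psi+\lambda(|a|^2-1)\psi=0,\qquad\psi^{(j)}(0)=\psi^{(j+2)}(0)=0, \tag{A.1}$$
where the second boundary condition is the natural one. The solution space of (A.1) is two-dimensional, so $a$ lies in a plane through the origin. The minimum over $\mathbb R^4$ is therefore $m_j(\lambda)$, and it is attained by a complex-valued function.

Let $a$ be any complex-valued minimiser. Every limit of its translates towards $+\infty$ satisfies $a''+a=0$ and $|a|=1$, and so has the form $e^{\pm iX+i\vartheta}$. It follows that no non-zero combination of the two components of $a$ decays. In particular, the components form a basis of the solutions of (A.1).

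Since $a$ also minimises in $\mathbb R^4$, varying it in a third direction gives
$$\mathcal B[\psi]:=\int_0^\infty\Big((\psi''+\psi)^2+\lambda(|a|^2-1)\psi^2\Big)dX\ge0 \tag{A.2}$$
for every real $\psi\in H^2$ with $\psi^{(j)}(0)=0$.

If $\tilde a$ is another complex-valued minimiser, then
$$I_\lambda\big[(a,\tilde a)/\sqrt2\big]=m_j-\frac\lambda8\int_0^\infty\big(|a|^2-|\tilde a|^2\big)^2dX .$$
So $|\tilde a|=|a|$, and the components of $\tilde a$ also solve (A.1). Thus $\tilde a=Ma$ for a constant real matrix $M$. Letting $X\to\infty$ shows that $M$ preserves the unit circle. The minimiser is therefore unique up to $O(2)$.

### A.2 Decay and continuity

Let $\lambda$ range over a compact subset of $(0,\infty)$. The paths of the minimisers lie in a fixed ball, on which we use (5.5) with a single value of $\delta$. The cost $E(X)$ of the tail on $[X,\infty)$ is $\lambda$ times the corresponding part of $I_\lambda$, plus $\delta S_*(z(X))$.

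Minimality and Lemma 2 now give (5.3) wherever $d\le d_0$. Where $d>d_0$, (5.3) holds because $E$ is bounded. As in §5.1, (5.1) and (5.2) then give exponential convergence to a plane wave. So exactly one minimiser has the form
$$a_\lambda=e^{iX}(1+y_\lambda),\qquad|y_\lambda|\le Ce^{-cX},$$
and the constants are uniform in $\lambda$. The differential equation gives the same decay for the derivatives of $y_\lambda$.

For $0<\gamma<c$, the family $y_\lambda$ is therefore precompact in $H^4_\gamma=\{y:e^{\gamma X}y\in H^4(0,\infty)\}$. Also, $m_j$ is continuous, because $I_{\lambda_1}\le\max(1,\lambda_1/\lambda_2)I_{\lambda_2}$. Limits of minimisers are thus minimisers, and uniqueness shows that $\lambda\mapsto y_\lambda$ is continuous into $H^4_\gamma$.

### A.3 Analyticity

With $a=e^{iX}(1+y)$, define
$$\mathcal G(y,\lambda)=\Big((\partial_X^2+2i\partial_X)^2y+\lambda(2\operatorname{Re}y+|y|^2)(1+y),\ a^{(j)}(0),\ a^{(j+2)}(0)\Big).$$
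This is a polynomial map of real Hilbert spaces from $H^4_\gamma\times\mathbb R$ to $L^2_\gamma\times\mathbb C^2$, and $\mathcal G(y_\lambda,\lambda)=0$.

The differential part of $\partial_y\mathcal G(y_\lambda,\lambda)$ is a compact perturbation of a constant-coefficient operator. For a given $\lambda$, choose $\gamma$ so that no characteristic root of that operator has real part $-\gamma$. The constant-coefficient operator is then onto with finite-dimensional kernel, so $\partial_y\mathcal G$ is Fredholm.

It is also injective. An element of its kernel, multiplied by $e^{iX}$, is a decaying solution $\psi=\psi_1+i\psi_2$ of
$$\mathcal L\psi+2\lambda(a\cdot\psi)a=0$$
with the boundary conditions of (A.1). Taking the inner product with $\psi$ and integrating gives
$$\mathcal B[\psi_1]+\mathcal B[\psi_2]+2\lambda\int_0^\infty(a\cdot\psi)^2dX=0 .$$
By (A.2), $a\cdot\psi=0$. So $\psi_1$ and $\psi_2$ are decaying solutions of (A.1), and they vanish by §A.1.

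The derivative therefore has a bounded left inverse $\Pi$. By the analytic implicit function theorem, $\Pi\mathcal G=0$ has a locally unique solution branch, analytic in $\lambda$. The continuous family $y_\lambda$ solves this equation, so it coincides with the branch. Since $I_\lambda[e^{iX}(1+y)]$ is polynomial in $(y,\lambda)$, the function $m_j$ is real analytic on $(0,\infty)$.

### A.4 Comparison of the two walls

For $j=1$, take $a=e^{i\vartheta}$ with $\vartheta'=\tanh X$. This gives
$$m_1\le\int_0^\infty2\operatorname{sech}^4X\,dX=\tfrac43 .$$

For $j=0$, write $a=a(\pi/2)\sin X+y$ on $[0,\pi/2]$. Then $y$ vanishes at both ends, so its sine series gives $\|a''+a\|\ge3\|y\|$, with norms taken in $L^2(0,\pi/2)$. The squared distance from $1$ to the multiples of $\sin X$ is $\frac\pi2-\frac4\pi$. Hence
$$\Big(\frac\pi2-\frac4\pi\Big)^{1/2}\le\big\||a|-1\big\|+\|y\|\le\big\||a|^2-1\big\|+\tfrac13\|a''+a\|\le\Big(\frac2\lambda+\frac19\Big)^{1/2}I_\lambda[a]^{1/2}.$$
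For $\lambda\ge18$, this gives
$$m_0\ge\frac92\Big(\frac\pi2-\frac4\pi\Big)>1.338>\frac43\ge m_1 .$$

Thus $m_0-m_1$ is analytic on $(0,\infty)$ and positive on $[18,\infty)$. Its zero set $\Lambda$ lies in $(0,18)$ and has no positive accumulation point. ∎

## References

Bentley, D. C. & Rucklidge, A. M. (2021) Localized patterns in a generalized Swift–Hohenberg equation with a quartic marginal stability curve. *IMA J. Appl. Math.* **86**, 944–983. arXiv:2011.01669.

Bernard, P. (2007) Smooth critical sub-solutions of the Hamilton–Jacobi equation. *Math. Res. Lett.* **14**, 503–511.

Brand, H. R. & Deissler, R. J. (1989) Confined states in phase dynamics. *Phys. Rev. Lett.* **63**, 508.

Bridges, T. J., Lloyd, D. J. B., Ratliff, D. J. & Sprenger, P. (2026) Heteroclinic connections between finite-amplitude periodic orbits emerging from a codimension two singularity. arXiv:2602.05680.

Burer, S. & Monteiro, R. D. C. (2003) A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization. *Math. Program.* **95**, 329–357.

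Carr, J., Gurtin, M. E. & Slemrod, M. (1984) Structured phase transitions on a finite interval. *Arch. Ration. Mech. Anal.* **86**, 317–351.

Chill, R. (2003) On the Łojasiewicz–Simon gradient inequality. *J. Funct. Anal.* **201**, 572–601.

Gelens, L. & Knobloch, E. (2010) Coarsening and frozen faceted structures in the supercritical complex Swift–Hohenberg equation. *Eur. Phys. J. D* **59**, 23–36.

Hegseth, J., Vince, J. M., Dubois, M. & Bergé, P. (1992) Pattern domains in Rayleigh–Bénard slot convection. *Europhys. Lett.* **17**, 413.

Ignat, R., Nguyen, L., Slastikov, V. & Zarnescu, A. (2020) On the uniqueness of minimisers of Ginzburg–Landau functionals. *Ann. Sci. Éc. Norm. Supér.* **53**, 589–613.

Knobloch, E. (2015) Spatial localization in dissipative systems. *Annu. Rev. Condens. Matter Phys.* **6**, 325–359.

Knobloch, E., Uecker, H. & Wetzel, D. (2019) Defectlike structures and localized patterns in the cubic-quintic-septic Swift–Hohenberg equation. *Phys. Rev. E* **100**, 012204.

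Rabinowitz, P. H. (1994) Heteroclinics for a reversible Hamiltonian system. *Ergodic Theory Dynam. Systems* **14**, 817–829.

Raitt, D. & Riecke, H. (1995) Domain structures in fourth-order phase and Ginzburg–Landau equations. *Physica D* **82**, 79–94. arXiv:patt-sol/9402003.

Riecke, H. (1990) Stable wave-number kinks in parametrically excited standing waves. *Europhys. Lett.* **11**, 213.

Simon, L. (1983) Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. *Ann. of Math.* **118**, 525–571.

van den Berg, J. B., Duchesne, G. W. & Lessard, J.-P. (2025) From heteroclinic loops to homoclinic snaking in reversible systems: rigorous forcing through computer-assisted proofs. arXiv:2507.16798.
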